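# Arbitrary manipulation of optical pulses in a single photon echo memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A photon echo memory can reshape stored light if its atomic frequencies are controlled in space and time. The gradient echo memory (GEM) has been used in this way for frequency shifts, compression and fractional Fourier transforms. In this letter we prove that, in the standard two-level model, frequency control alone can perform every unitary transformation of the time-frequency modes in one cycle of storage and forward recall. For an amplitude loss $\epsilon$, an optical depth of $(2+o(1))\ln(1/\epsilon)$ across the signal band is sufficient, whatever the transformation and the number of modes. We also prove that plain storage of all these modes requires $\ln(1/\epsilon)$. An explicit recipe gives 94% efficiency for any unitary transformation of well-confined pulses at an optical depth of 23.5.

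---

Control over the time-frequency modes of light is needed for mode sorting, linear quantum gates and the connection of dissimilar sources. General transformations can be built from alternating temporal and spectral phase modulators, but the number of stages grows with the number of modes [1,2]. In this letter we show that one passage through an ensemble of two-level atoms is enough. At high efficiency, the ensemble needs at most about twice the optical depth required just to store the light.

Atomic memories are well suited to processing narrowband pulses. A Raman memory has recently been used to select any one of 30 temporal modes [3]. Campbell *et al.* showed that a set of Raman memories with multifrequency control fields can apply arbitrary unitaries to frequency channels [4]. Xiang *et al.* obtained arbitrary transformations between two registers of oscillators by modulating their couplings to a common channel [5]. These two proposals are the closest to ours, and both rely on adjustable coupling amplitudes. For storage alone, Nunn *et al.* found numerically that the mode capacity of particular echo protocols is linear in the unbroadened optical depth [6].

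In two-level GEM the coupling is fixed and only the atomic frequencies are varied. Buchler *et al.* used simulations to show that this permits frequency shifting, spectral splitting, compression and dispersion control [7]. Experiments with three-level GEM have since realised such operations [8], as well as spectral super-resolution [9] and the fractional Fourier transform [10] (see also [11]). Each of these schemes covers a special family of transformations. We know of no earlier proof that frequency control is universal, or that universality can be had within a constant factor of the smallest possible optical depth.

We use the decoherence-free model of Ref. [7]. The optical field $E$ and atomic polarisation $\alpha$ obey

$$
\partial_t\alpha=-i\eta(t,z)\,\alpha+igE,\qquad \partial_zE=igN\alpha ,\qquad 0\le z\le L, \tag{1}
$$

with constant coupling $g$ and linear density $N$. The real detuning $\eta(t,z)$ is the only control. The atoms start unexcited, light enters during a write window $[0,T]$, and the echo is collected during a read window $[T,2T]$. We measure time from the start of each window, and write $S$ for the linear map from input to echo. For signals in the frequency band $|\nu|\le W/2$, the relevant optical depth is $d=g^2NL/W$. A linear gradient that just covers this band gives the ordinary GEM efficiency $(1-e^{-d})^2$ [12].

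Let $\Pi$ project onto the band, and let $P_<$, $P$ and $P_>$ project onto times before, within and after $[0,T]$. Fix $0<\delta<1$. We call a pulse *confined* if $\Pi f=f$ and $\|(1-P)f\|\le\delta\|f\|$. Let $\mathcal V$ be any finite-dimensional space of confined pulses. The prolate spheroidal functions, which are orthogonal both on the line and on the window, span such spaces of dimension $WT(1-o(1))$ as $WT\to\infty$ [13]. Thus $\mathcal V$ can contain essentially all the available modes. Let $U$ be any linear map from $\mathcal V$ to confined pulses with $\|U\|\le1$, extended by zero on $\mathcal V^\perp$. This includes every unitary on $\mathcal V$.

Our main result is the following, where $0<\epsilon<1$ and $\lambda=\ln(1/\epsilon)$. *There is a depth $D(\epsilon)$, independent of $W$, $T$, $\delta$, $\mathcal V$ and $U$, such that whenever $d\ge D(\epsilon)$ some detuning $\eta(t,z)$ gives*

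$$
\|SPf-(1-\epsilon)PUf\|\le6\delta\|f\|\qquad\text{for all } f\in\mathcal V. \tag{2}
$$

*This depth satisfies*

$$
D(\epsilon)\le8\pi^2\lambda\ \ \text{for all }\epsilon,\qquad D(\epsilon)\le2\lambda+O(\lambda^{2/3}\ln^2\lambda)\ \ \text{as }\epsilon\to0. \tag{3}
$$

*Conversely, for every $\eta(t,z)$ and any orthonormal sets $f_1,\dots,f_M$ and $h_1,\dots,h_M$ on the write and read windows,*

$$
\frac1M\sum_{m=1}^M|\langle h_m,Sf_m\rangle|\le1-e^{-dWT/M}. \tag{4}
$$

At $M=WT$ the right side of Eq. (4) is the amplitude efficiency of ordinary GEM, which therefore cannot be improved by any frequency control. Applying Eq. (4) to the windowed prolate functions with $U=1$, and letting $WT\to\infty$ and then $\delta\to0$, gives $D(\epsilon)\ge\lambda$. Equation (3) is thus asymptotically within a factor of two of the optimum.

To derive these results we first eliminate the atoms. Put $s=g^2Nz/W$ and $w=\sqrt W\exp(-i\int^t\eta\,dt')$. Integrating the first of Eqs. (1) gives

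$$
\partial_sE=-K_+E,\qquad K=ww^\dagger,\qquad 0\le s\le d. \tag{5}
$$

Here $ww^\dagger$ is the kernel $w(t)w^*(t')$ on the two windows, and $K_+$ is the causal part of $K$, in which $t'$ precedes $t$. Any smooth $w$ of constant modulus $\sqrt W$ can be produced by a detuning, up to an irrelevant constant phase. Since $K_++K_+^\dagger=K$, propagation with any positive semidefinite $K$ is a contraction.

The limit (4) follows from a determinant. Let $w_1$ and $w_2$ be the parts of $w$ in the two windows, and let $E_m(s)$ be the write-window field for input $f_m$. Define the Gram matrix $G_{mn}=\langle E_m,E_n\rangle$ and the row vector $r_m=\langle w_1,E_m\rangle$. Propagation is invertible, so $G$ is too. Equation (5) gives $\partial_sG=-r^\dagger r$, and hence

$$
\partial_s\ln\det G=-rG^{-1}r^\dagger\ge-\|w_1\|^2=-WT, \tag{6}
$$

because $rG^{-1}r^\dagger$ is the squared norm of the projection of $w_1$ onto the span of the $E_m$. (Related determinant identities occur in inverse scattering theory [14].) The arithmetic-geometric mean inequality now gives

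$$
\sum_m\int_0^d|r_m|^2ds=M-\operatorname{tr}G(d)\le M\left(1-e^{-dWT/M}\right). \tag{7}
$$

In the read window, the field is driven by the source $-w_2r_m$. Propagate $h_m$ backwards from $s=d$ according to $\partial_sh_m=(w_2w_2^\dagger)_+^\dagger h_m$, and put $\tilde r_m=\langle w_2,h_m(s)\rangle$. The same argument gives Eq. (7) for $\tilde r_m$. Since $\langle h_m,Sf_m\rangle=-\int_0^d\tilde r_m^*r_m\,ds$, the Cauchy–Schwarz inequality proves Eq. (4).

We now turn to the construction, which uses thin layers with different detunings to synthesise an average kernel. We say that a kernel has *cost* at most $c$ if it lies in the closed convex hull, in Hilbert–Schmidt (HS) norm, of the kernels $uu^\dagger$ with $|u(t)|^2\le cW$ on both windows. The covariance $\mathbb E\,uu^\dagger$ of a random function with this bound is an example. Cost scales in proportion to the kernel and is subadditive.

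*Suppose that a piecewise continuous family $K_p$ has cost at most $c(p)>0$, with $\int c\,dp\le d$. Then the propagator of $\partial_pE=-(K_p)_+E$ is reproduced within $0.8\delta$ in operator norm by $n=\lceil(4dWT/\delta)^2\rceil$ equal layers, each with a spatially uniform detuning.*

To see this, put $ds=c\,dp$ and assign the zero kernel to any unused depth. The resulting kernel $K(s)$ has cost at most one, and so has HS norm at most $\Lambda=2WT$. Any $u$ with $|u|^2\le W$ can be approximated by a function that is constant on time slots of length $\Delta t$. In each slot replace it by

$$
w=\sqrt W\exp\!\left[i\arg u\pm i\arccos(|u|/\sqrt W)\right],
$$

with independent fair signs. This is a random form of double-phase holography [15]. Then $\mathbb E\,ww^\dagger$ differs from $uu^\dagger$ only when both times lie in the same slot, and the difference has HS norm at most $W\sqrt{2T\Delta t}$. After smoothing the phase jumps, every kernel of cost one is therefore a limit of averages of physical kernels.

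Draw $w$ independently in each layer, with $\mathbb E\,ww^\dagger$ arbitrarily close to the layer average of $K(s)$. Let $R_i$ and $Q_i$ be the actual and desired propagators of layer $i$. Each differs from its first-order expansion by at most $(d\Lambda/n)^2/2$. In the identity

$$
R_n\cdots R_1-Q_n\cdots Q_1=\sum_iQ_n\cdots Q_{i+1}(R_i-Q_i)R_{i-1}\cdots R_1 ,
$$

the first-order terms have zero conditional mean, apart from an arbitrarily small bias. Their mean square HS norms therefore add, and each is at most $(d\Lambda/n)^2$. Apart from the bias, some draw has total error at most $d\Lambda/\sqrt n+d^2\Lambda^2/n\le3\delta/4$, which proves the claim.

The kernel that performs $U$ is chosen as follows. For $0\le p\le1-\epsilon$, and in blocks restricted to the write and read windows, take

$$
K_p=\begin{pmatrix}aC_1&-\sqrt{ab}\,X^\dagger\\-\sqrt{ab}\,X&bC_2\end{pmatrix},\qquad a=\frac1{1-p},\quad b=\frac1{\epsilon+p}. \tag{8}
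$$

The $C_i$ are convolutions whose spectra have compact support, lie between 0 and 1, and equal 1 on the band. They may be piecewise constant in $p$. The rising write absorption $a$ and falling read absorption $b$ are a spatial analogue of the matched couplings used in quantum state transfer [16]. They avoid the reabsorption that limits forward echoes from a uniform absorber to 54% efficiency [17].

The operator $X$ must apply $U$ and also undo the dispersion of the medium. Let $H_1$ be the filter, on the whole time axis, generated by $aC_1$ between $0$ and $p$. Its transfer function is $e^{-k(\sigma)}$, where $k$ is the Laplace transform of the causal half of $\int_0^paC_1\,dp'$. For $\operatorname{Re}\sigma>0$, $\operatorname{Re}k$ is half a Poisson average of the spectrum of this integral. Hence $0\le\operatorname{Re}k\le\frac12\ln a$, and the boundary value on the band is $\frac12\ln a$.

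It follows that $H_1$ and the filter $J_1=a^{-1/2}e^{k}$ are both causal contractions. They satisfy $J_1H_1=a^{-1/2}$, and $H_1=a^{-1/2}J_1^\dagger$ on the band. Define $H_2$ and $J_2$ in the same way from $bC_2$ between $p$ and $1-\epsilon$, so that $H_2J_2=b^{-1/2}$. We choose

$$
X=J_2UJ_1 . \tag{9}
$$

This is a finite-rank contraction, continuous in $p$, with $X=\Pi X\Pi$. The echo produced by Eq. (8) is

$$
E_{\rm out}=\int_0^{1-\epsilon}\sqrt{ab}\;PH_2P\,X\,PH_1Pf\;dp. \tag{10}
$$

Without the window projectors, the integrand is exactly $Uf$.

The projectors have little effect on confined pulses. Take $\|f\|=1$. Causality gives

$$
H_1f-PH_1Pf=(P_<+P)H_1P_<f+a^{-1/2}P_>J_1^\dagger P_>f .
$$

The two terms have disjoint supports and norms at most $\|P_<f\|$ and $\|P_>f\|$, so their sum has norm at most $\delta$. Next, $u=XH_1f=a^{-1/2}J_2Uf$ satisfies $\|P_<u\|\le a^{-1/2}\delta$, because $J_2$ is causal and $Uf$ is confined. Using $PH_2Pu=PH_2u-PH_2P_<u$, we obtain

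$$
\|PH_2PXPH_1Pf-(ab)^{-1/2}PUf\|\le(1+a^{-1/2})\delta. \tag{11}
$$

Since $\int\sqrt{ab}\,dp\le\pi$ and $\int\sqrt b\,dp\le2$, the echo (10) is within $(\pi+2)\delta$ of $(1-\epsilon)PUf$. Adding the layering error gives Eq. (2). It remains to bound the cost of Eq. (8). The difficulty is that $U$ can turn a waveform of constant modulus into one whose peak power is of order $WT$ times its mean.

A simple approximate solution is to use clipped noise. Take $C_1=C_2=\Pi$, and let $W\rho(t,t')$ be the kernel (8) with the prefactors $a$ and $b$ set to one. It is positive semidefinite and $\rho(t,t)=1$. Draw a circular complex Gaussian process $\zeta(t)$ with covariance $\rho$, and clip it to $\chi=\zeta\min(1,\sqrt3/|\zeta|)$. Expansion in complex Hermite polynomials [18] gives

$$
\mu^{-2}\,\mathbb E\,\chi(t)\chi^*(t')=\rho+\sum_{l\ge1}j_l\,\rho|\rho|^{2l},\qquad j_l\ge0, \tag{12}
$$

where

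$$
\mu=\mathbb E\,\chi\zeta^*=1-e^{-3}+\tfrac12\sqrt{3\pi}\operatorname{erfc}\sqrt3=0.97217\ldots,\qquad j\equiv\sum_lj_l=\frac{1-e^{-3}}{\mu^2}-1<0.0054 .
$$

We use the waveform $\sqrt{aW}\chi/\mu$ for writing and $\sqrt{bW}\chi/\mu$ for reading. Its cost is at most $3\mu^{-2}\max(a,b)$, which integrates to

$$
d=6\mu^{-2}\ln\frac{1+\epsilon}{2\epsilon}. \tag{13}
$$

The extra terms in Eq. (12) change $X$ by at most $j$ in norm, because $|\rho|^{2l}$ is a Gram kernel of unit vectors and entrywise multiplication by it is a contraction. They also add to each $C_i$ a positive semidefinite convolution $Z$ with $|Z(t)|\le jW\operatorname{sinc}^2Wt$, where $\operatorname{sinc}x=\sin(\pi x)/\pi x$. Thus $\|Z_+\|\le j/2$. Causal convolutions commute, so the write and read filters are multiplied by contractions that lie within $\frac j2\ln a$ and $\frac j2\ln b$ of the identity. Using $\|PH_1Pf\|\le a^{-1/2}+\delta$ and Eq. (11), the echo changes by at most

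$$
j\int_0^{1-\epsilon}\!\Big[(1+\tfrac12\ln a)\sqrt b+\tfrac12\ln b+\delta\sqrt{ab}\,(1+\tfrac12\ln a+\ln b)\Big]dp\le j\Big[\tfrac92-2\ln2+\pi(1+3\ln2)\delta\Big],
$$

where the right side is the value at $\epsilon=0$. With $\epsilon=1/80$, Eq. (13) gives $d<23.5$, and the total error is

$$
\|SPf-PUf\|\le(0.03+7\delta)\|f\|. \tag{14}
$$

For small $\delta$, every unitary is therefore performed with at least 94% efficiency. The examples of Ref. [7] used an effective depth of 3.75, which in the usual GEM convention corresponds to $d=2\pi\times3.75\approx23.6$. That depth is already enough for arbitrary transformations.

To prove Eq. (3) we need bounded waveforms with exactly the right covariance. They come from the following fact, which is related to Kashin's bounded representations [19].

*If a real matrix $V$ has finitely many columns, countably many rows and $\|V\|\le1$, there is a random vector $x$, taking finitely many values, with*

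$$
\mathbb Ex=0,\qquad\mathbb E\,xx^T=1,\qquad\|Vx\|_\infty\le\pi. \tag{15}
$$

The proof uses a cosine-squared density and its Fisher information, tools brought to discrepancy theory by Smirnov and Vershynin and by Guo, Fang and Lu (see Ref. [20]). Append rows so that $V^TV=1$. The set $\mathcal P=\{x:\|Vx\|_\infty\le\pi\}$ is then compact. It is cut out by finitely many rows $v_i$, since the row norms tend to zero. Suppose that the identity is not a convex combination of matrices $xx^T$ with $x\in\mathcal P$. Then there is a separating symmetric matrix $Y$, with $x^TYx<\operatorname{tr}Y$ throughout $\mathcal P$. In particular $\operatorname{tr}Y>0$.

Restrict $x$ to the span of the eigenvectors of $Y$ with positive eigenvalues, and project the $v_i$ onto this subspace. Give $x$ the density $\varrho\propto\prod_i\cos^2(v_i\cdot x/2)$ inside $\mathcal P$ and zero outside. The gradient of $\varrho$ is Lipschitz, so integration by parts gives the Fisher matrix

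$$
F=\mathbb E\,\nabla\!\ln\varrho\,(\nabla\!\ln\varrho)^T=\tfrac12\sum_i\mathbb E\big[\sec^2(v_i\cdot x/2)\big]\,v_iv_i^T .
$$

For $v_i\ne0$, the variable $y=v_i\cdot x$ has a density $\cos^2(y/2)\psi(y)$ on $(-\pi,\pi)$. The function $\psi$ is even, and it is log-concave because marginals of log-concave functions are log-concave [21]. It is therefore nonincreasing in $|y|$, which implies $\int\psi\cos y\,dy\ge0$ and hence $\mathbb E\sec^2(y/2)\le2$. Thus $F\le1$.

A second integration by parts gives $\mathbb E\,x(\nabla\!\ln\varrho)^T=-1$, from which the Cramér–Rao inequality $\mathbb E\,xx^T\ge F^{-1}\ge1$ follows on the subspace. Then $\mathbb E\,x^TYx\ge\operatorname{tr}Y$, a contradiction. The convex combination therefore exists, and a random overall sign completes the proof of Eq. (15).

We apply this to samples of a band-limited function at the times $t_i=i/2W$. These obey

$$
\sum_i|u(t_i)|^2=2W\|u\|^2,\qquad\sup_t|u(t)|\le\sqrt2\,\sup_i|u(t_i)|. \tag{16}
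$$

The second relation is the Cauchy–Schwarz inequality applied to the expansion $u(t)=\sum_iu(t_i)\operatorname{sinc}[2W(t-t_i)]\operatorname{sinc}[W(t-t_i)]$, in which the squares of the two sinc factors sum to 1 and 2.

Let $K$ be a bounded positive semidefinite operator on pairs of band-limited functions, one for each window. Put $u_l=K^{1/2}e_l$ for an orthonormal basis $e_l$, and form a finite sum $u=\sum_l(x_l+ix_l')u_l/\sqrt2$. The map from the real coefficients to the real and imaginary parts of all samples has norm at most $\sqrt{W\|K\|}$. Equations (15) and (16) then give a random $u$ with covariance $\sum_lu_lu_l^\dagger$ and with $|u|^2\le4\pi^2W\|K\|$. On the windows $K$ has finite trace, so these finite sums converge to it in HS norm. Hence

$$
\operatorname{cost}(K)\le4\pi^2\|K\|. \tag{17}
$$

With $C_1=C_2=\Pi$ we have $\|K_p\|\le a+b$ and $\int(a+b)\,dp=2\lambda$. This proves the first bound in Eq. (3).

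Our final step reduces the constant to two. Most of the depth is spent where one of $a$ and $b$ is much larger than the other. We therefore make the stronger waveform nearly constant in modulus, while allowing the weaker one larger peaks. This is done with a random walk in the spirit of partial colouring [22]. Let $q=1-1/(2\pi^2)$.

*If $A$ is a complex matrix with finitely many columns and $\|A\|\le1$, then for each integer $\ell\ge1$ there is a random vector $\xi$ with*

$$
|\xi_l|\le1,\qquad\mathbb E\,\xi\xi^\dagger=(1-q^\ell)\,1,\qquad\|A\xi\|_\infty\le\sqrt2\,\ell. \tag{18}
$$

Start from $\xi=0$. At each step form the diagonal matrix $B_{ll}=ie^{i\arg\xi_l}(1-|\xi_l|^2)^{1/2}$, with $\arg0=0$. Stack the matrices $1$, $\operatorname{Re}(AB)$ and $\operatorname{Im}(AB)$, divide by $\sqrt2$, and draw $x$ from Eq. (15). Add $Bx/(\sqrt2\pi)$ to $\xi$. Each increment is perpendicular to $\xi_l$ in the complex plane, so $1-|\xi_l|^2$ is multiplied by $1-x_l^2/(2\pi^2)$. This factor is nonnegative and has mean $q$. The increments have zero conditional mean and diagonal conditional covariance, so $\mathbb E\,\xi\xi^\dagger$ stays diagonal. Each step adds at most $\sqrt2$ to $\|A\xi\|_\infty$, and $\ell$ steps give Eq. (18).

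Now suppose that $a\ge b$. Take a small $\gamma>0$ and put $\tau=1/(\gamma^2W)$. Let $\phi$ be the indicator of $[0,\tau]$ convolved with the probability density proportional to $\operatorname{sinc}^4(\gamma Wt/4)$. Then $\phi\ge0$, $\int\phi\,dt=\tau$, $\sum_l\phi(t-l\tau)=1$, and the spectrum of $\phi$ lies in $|\nu|\le\gamma W/2$. The density has first absolute moment $O(\gamma\tau)$, so $\|\phi\|^2=\tau(1-O(\gamma))$. Define

$$
\phi_l(t)=e^{2\pi i\nu_0t}\phi(t-t_0-l\tau),\qquad\kappa=(1+\gamma)\tau/\|\phi\|^2=1+O(\gamma).
$$

We take $C_2=\Pi$, and take $C_1$ to be the uniform average of $\kappa W\sum_l\phi_l\phi_l^\dagger$ over $0\le t_0\le\tau$ and $|\nu_0|\le(1+\gamma)W/2$. This is a convolution with spectrum $\|\phi\|^{-2}\int|\hat\phi(\nu-\nu_0)|^2d\nu_0$, where the integral covers that range of $\nu_0$. The spectrum equals one on the band and never exceeds one, as Eq. (8) requires.

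Fix $t_0$, $\nu_0$ and a finite range of $l$. The Cauchy–Schwarz inequality gives $\|\sum_l\xi_l\phi_l\|^2\le\tau\sum_l|\xi_l|^2$. The matrix taking $\xi$ to the samples of $X\sum_l\xi_l\phi_l$ therefore has norm at most $\sqrt{2W\tau}=\sqrt2/\gamma$. Rescale it by $\gamma/\sqrt2$ and apply Eq. (18), with $\ell=O(\ln\gamma^{-1})$ chosen so that $q^\ell\le\gamma$. The function $u=[\kappa W/(1-q^\ell)]^{1/2}\sum_l\xi_l\phi_l$ then has covariance $\kappa W\sum_l\phi_l\phi_l^\dagger$. From $\sum_l|\phi_l|\le1$ and Eq. (16),

$$
|u|^2\le(1+O(\gamma))W,\qquad|Xu|^2\le8\ell^2\gamma^{-2}(1+O(\gamma))W. \tag{19}
$$

Use $\sqrt a\,u$ for writing and $-\sqrt b\,Xu$ for reading. The covariance of this pair converges on the windows as the range of $l$ grows, since $\sum_l\|P\phi_l\|^2\le T$ and $\sum_l\|X\phi_l\|^2\le\tau\operatorname{rank}X$. Averaging over $t_0$ and $\nu_0$, and using $XC_1=X$, we obtain Eq. (8) with $bXX^\dagger$ in the lower diagonal block. The missing part $b(\Pi-XX^\dagger)$ costs at most $4\pi^2b$ by Eq. (17). When $a<b$ we exchange the two windows and replace $X$ by $X^\dagger$. In both cases

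$$
\operatorname{cost}(K_p)\le(1+O(\gamma))\max(a,b)+O(\gamma^{-2}\ln^2\gamma)\min(a,b), \tag{20}
$$

with absolute implied constants. Since $\int\max(a,b)\,dp\le2\lambda$ and $\min(a,b)\le2$, the choice $\gamma=\lambda^{-1/3}$ proves the second bound in Eq. (3).

The scheme will be limited in practice by coherence time and by the resolution of the frequency control. Equations (1) are linear and passive, so the results also hold for quantum fields, with only vacuum noise added. Uniform decay of $\alpha$ at rate $1/T_2$ multiplies the response at delay $t-t'$ by $e^{-(t-t')/T_2}$. This separates into one factor for each window and adds at most $(2T/T_2)\|f\|$ to the error in Eq. (2). The control is much more demanding than a switched gradient. Our sufficient number of layers grows as $(dWT/\delta)^2$, the layers must remain thick enough for Eqs. (1) to apply, and we have placed no bound on the size or switching speed of the detuning. Patterned ac Stark shifts, already used to write spectral phases in GEM [10], are a natural way to supply such control. It remains open how far these requirements can be relaxed, and where between one and two the best asymptotic value of $D(\epsilon)/\lambda$ lies.
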